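\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Fully Compressed Operator Systems via Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

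\begin{abstract}
Davidson and Passer characterized fully compressed separable operator systems in terms of boundary representations, the $C^*$-envelope, and strongly peaking representations. We give a short proof of their theorem from Stinespring's theorem, Arveson's extension theorem, and basic $C^*$-algebra theory. An elementary lemma on Ces\`aro means takes the place of the existence theorems for boundary representations and the $C^*$-envelope. Separability enters only one implication. In particular, fully compressed presentations of arbitrary operator systems are unique up to unitary equivalence.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose that a subset $D$ of a compact convex set $C$ norms the continuous affine functions on $C$, and that no point of $D$ can be spared. Then $D$ is determined by $C$: it consists of the isolated points of the Shilov boundary $\ol{\operatorname{ext}(C)}$. This paper concerns the corresponding statement for an \textit{operator system}, that is, a unital self-adjoint subspace $\cS \subset B(H)$, where $H \neq \{0\}$. We abbreviate unital completely positive to \textit{UCP}, and complete order isomorphisms are always unital.

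The classical boundaries have the following counterparts, which originate with Arveson \cite{Arv69}. A \textit{$C^*$-cover} $(\cB,j)$ of $\cS$ is a unital complete isometry $j$ of $\cS$ into a $C^*$-algebra $\cB$ generated by $j(\cS)$. We write $C^*(\cS) = C^*_e(\cS)$, and say that $\cS$ generates its \textit{$C^*$-envelope}, if every cover admits a $*$-homomorphism $\cB \to C^*(\cS)$ with $j(s) \mapsto s$. An irreducible representation $\pi$ of $C^*(\cS)$ is a \textit{boundary representation} if no other UCP map $C^*(\cS) \to B(H_\pi)$ agrees with $\pi$ on $\cS$. It is \textit{strongly peaking} \cite[Definition 7.1]{Arv11} if some matrix $S \in M_n(\cS)$ satisfies
\[
 \|\pi(S)\| > \sup \{ \|\sigma(S)\| : \sigma \text{ irreducible},\ \sigma \not\cong \pi \}.
\]
Here maps are applied entrywise to matrices, $\cong$ is unitary equivalence, and an empty supremum is $0$. Hamana \cite{Ham79} proved that the $C^*$-envelope always exists. That there are enough boundary representations to completely norm $\cS$ is due to Arveson \cite{Arv08} for separable $\cS$, and to Davidson and Kennedy \cite{DK15} in general.

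Presentations with nothing to spare were shown to be unique for irreducible compact operators in \cite{Arv70}, for matrix tuples in \cite{HKM13, Zalar}, and for compact tuples in \cite{DDSS, PS19}. Davidson and Passer \cite{DP} unified these results using the following notions.

\begin{definition}
An operator system $\cS \subset B(H)$ is \textit{fully compressed} if $H$ is the only closed subspace $G$ for which $s \mapsto P_G s|_G$ is completely isometric on $\cS$. It is \textit{minimal} if $H$ is the only reducing subspace with this property.
\end{definition}

For separable $\cS$, the next two statements are their main results \cite[Theorem 2.11 and Corollary 2.12]{DP}. We write $\id$ for the identity representation of $C^*(\cS)$.

\begin{theorem}\label{thm:main}
For an operator system $\cS \subset B(H)$, consider these conditions.
\begin{enumerate}
\item $\cS$ is fully compressed.
\item $\id$ is a direct sum of pairwise inequivalent boundary representations, each of which is nonzero on $C^*(\cS) \cap K(H)$.
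\item $\cS$ is minimal, $C^*(\cS) = C^*_e(\cS)$, and $\id$ is a direct sum of irreducible representations, each of which has a nonzero compact operator in its range.
\item $\id$ is the direct sum of the strongly peaking representations, one from each unitary equivalence class.
\end{enumerate}
If $\cS$ or $H$ is separable, then all four are equivalent. In general, (1), (2) and (3) are equivalent and imply (4).
\end{theorem}

\begin{corollary}\label{cor:unique}
Every complete order isomorphism between fully compressed operator systems is implemented by a unitary.
\end{corollary}

The proof in \cite{DP}, which is the only one we know of, uses the existence of enough boundary representations twice: to decompose $\id$, and to see that strongly peaking representations are boundary representations. It also invokes the Shilov ideal, Arveson's results \cite[Proposition 4.4 and Theorem 7.2]{Arv11}, and Rosenberg's theorem \cite{Ros53}. We assume none of these. Our argument has two steps. One shows that each of the four conditions forces $H$ to be a direct sum of reducing subspaces $L$ with $K(L) \subset C^*(\cS)$, which we call blocks. The other shows that the conditions are equivalent one block at a time.

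The substantial implication is that a strongly peaking block gives a boundary representation. For irreducible $\cS$, this is Arveson's boundary theorem \cite[Theorem 2.1.1]{Arv72}, of which Davidson gave another proof in \cite{Dav81}. The arguments closest to ours are those of Farenick \cite{Far11} for matrices and of Hasegawa and Ueda \cite{HU} in general; see also \cite{Ueda}. Hasegawa and Ueda average the iterates of a UCP map to get an idempotent on the second dual, give its range the Choi--Effros product \cite{CE77}, and then use simplicity of the compact operators. We borrow the averaging and the last step, but we never construct a limit map. Lemma \ref{lem:average}, a norm version of the Choi--Effros identity $E(xs) = E(E(x)s)$, is all that is needed. Other borrowed arguments are credited where they occur.

Section \ref{sec:blocks} contains the whole proof of the theorem. In section \ref{sec:unique}, we deduce the corollary and observe that (4) does not imply (1) without some separability.

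%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blocks and Strongly Peaking Representations}\label{sec:blocks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $\cS \subset B(H)$ is an arbitrary operator system and $\cA = C^*(\cS)$. We write $\xi\eta^*$ for the operator $\zeta \mapsto \ip{\zeta}{\eta}\xi$, and $c_v$ for the compression to the orthogonal complement of a unit vector $v$. We use the following facts from \cite[Chapters 3, 4 and 7]{Pau}.
\begin{itemize}
\item A UCP map $\phi$ from a $C^*$-algebra into $B(H)$ has the form $V^*\rho(\cdot)V$, with $\rho$ a unital representation and $V$ an isometry (Stinespring). Hence it satisfies the Schwarz inequality $\phi(b)^*\phi(b) \le \phi(b^*b)$. If equality holds on a self-adjoint generating set, then $\phi$ is a $*$-homomorphism (Choi).
\item A unital map from an operator system into $B(H)$ is completely positive if and only if it is completely contractive. It then has a UCP extension to any $C^*$-algebra containing the system and having the same unit (Arveson).
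\end{itemize}
We also use the GNS construction, the extension of pure states from $C^*$-subalgebras, and the fact that injective $*$-homomorphisms are completely isometric. In particular, every $C^*$-algebra is completely normed by its irreducible representations.

\begin{lemma}\label{lem:average}
Let $\phi : B(H) \to B(H)$ be a UCP map which fixes each element of $\cS$, and let $\cN$ be the norm closure of $\{x - \phi(x) : x \in B(H)\}$. Then
\begin{enumerate}
\item[(a)] $\|S\| \le \|S + Y\|$ for all $S \in M_n(\cS)$ and $Y \in M_n(\cN)$;
\item[(b)] $\cA \cN \cA \subset \cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The means $E_k = \frac1k \sum_{i=0}^{k-1} \phi^i$ are UCP and fix $\cS$. We have $E_k(x - \phi(x)) = \frac1k(x - \phi^k(x))$, and $y - E_k(y) \in \cN$ for every $y$. Hence, as in the mean ergodic theorem,
\[
 \cN = \{ y \in B(H) : \|E_k(y)\| \to 0 \}.
\]
Thus $\|S\| = \lim_k \|E_k(S+Y)\| \le \|S+Y\|$, which is (a).

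For (b), write $\phi = V^*\rho(\cdot)V$, fix $s \in \cS$ and $x \in B(H)$, and put
\[
 D = \rho(s)V - Vs, \qquad z = V^*\rho(x)D = \phi(xs) - \phi(x)s.
\]
Since $\phi$ fixes $s$ and $s^*$, we have $D^*D = \phi(s^*s) - s^*s \in \cN$. As $z^*z \le \|x\|^2 D^*D$, the Schwarz inequality gives
\[
 \|E_k(z)\|^2 \le \|E_k(z^*z)\| \le \|x\|^2 \, \|E_k(D^*D)\| \to 0.
\]
So $z \in \cN$, and therefore
\[
 (x - \phi(x))s = (xs - \phi(xs)) + z \in \cN.
\]
This shows that $\cN\cS \subset \cN$. Since $\cN$ is a closed self-adjoint subspace and $\cS$ generates $\cA$, (b) follows.
\end{proof}

\begin{definition}
A \textit{block} is a nonzero reducing subspace $L$ for $\cA$ such that $K(L) \subset \cA$, where operators on $L$ are extended by zero. In this case $K(L)$ is an ideal of $\cA$ and $\pi_L(a) = a|_L$ is an irreducible representation. Let $q_L : \cA \to \cA/K(L)$ be the quotient map.
\end{definition}

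The following properties of blocks are routine.

\begin{lemma}\label{lem:block}
Let $L$ be a block.
\begin{enumerate}
\item[(a)] Every reducing subspace contains $L$ or is orthogonal to $L$.
\item[(b)] An irreducible representation $\sigma$ of $\cA$ is nonzero on $K(L)$ if and only if $\sigma \cong \pi_L$.
\item[(c)] $\pi_L$ is strongly peaking if and only if $q_L$ is not completely isometric on $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eta$ is not orthogonal to $L$, then $K(L)\eta = L$, which gives (a). If $\sigma$ is nonzero on $K(L)$, then $\sigma(\xi\xi^*) \ne 0$ for some unit vector $\xi \in L$. A unit vector $\eta$ in the range of this projection satisfies $\ip{\sigma(a)\eta}{\eta} = \ip{a\xi}{\xi}$, so $\sigma \cong \pi_L$ by GNS uniqueness. The converse in (b) is clear. By (b),
\[
 \|q_L(S)\| = \sup_{\sigma \not\cong \pi_L} \|\sigma(S)\| \quad\text{and}\quad \|S\| = \max\{\|\pi_L(S)\|, \|q_L(S)\|\}
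\]
for $S \in M_n(\cS)$, where $\sigma$ runs over irreducible representations. This proves (c).
\end{proof}

Next comes the version of Theorem \ref{thm:main} for a single block. For separable $\cS$, the equivalence of (ii) and (iv) is contained in \cite[Theorem 7.2]{Arv11}. The proof of (ii) $\Rightarrow$ (i) adapts the last step of \cite[Theorem 2.11]{DP}, and that of (ii) $\Rightarrow$ (iii) is a standard use of the Schwarz inequality, as in \cite{DM05}.

\begin{proposition}\label{prop:local}
For a block $L$, the following are equivalent.
\begin{enumerate}
\item[(i)] If a unit vector $v \in H$ is not orthogonal to $L$, then $c_v$ is not completely isometric on $\cS$.
\item[(ii)] $\pi_L$ is a boundary representation.
\item[(iii)] Every $C^*$-cover $(\cB,j)$ admits a $*$-homomorphism $\alpha : \cB \to B(L)$ with $\alpha j = \pi_L|_\cS$.
\item[(iv)] $\pi_L$ is strongly peaking.
\end{enumerate}
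\end{proposition}

\begin{proof}
\textbf{(iv) $\Rightarrow$ (ii)}: Suppose a UCP map $\psi : \cA \to B(L)$ agrees with $\pi_L$ on $\cS$ but not at some $a \in \cA$. Extend $\psi$ to a UCP map on $B(H)$, and apply Lemma \ref{lem:average} to
\[
 \phi(x) = \psi(x) \oplus P_{L^\perp} x|_{L^\perp}.
\]
The element $y = a - \phi(a) = (\pi_L(a) - \psi(a)) \oplus 0$ of $\cN$ is nonzero, so there are $\xi, \eta \in L$ with $\ip{y\xi}{\eta} = 1$. Then $uw^* = (u\eta^*)\,y\,(\xi w^*) \in \cN$ for all $u, w \in L$, and hence $K(L) \subset \cN$. By Lemma \ref{lem:average}(a), $q_L$ is completely isometric on $\cS$, so (iv) fails.

\textbf{(ii) $\Rightarrow$ (i) and (iii)}: Let $\beta : \cA \to B(G)$ be any UCP map which is completely isometric on $\cS$. The map $\beta(s) \mapsto \pi_L(s)$ extends to a UCP map $\alpha : B(G) \to B(L)$, and (ii) forces $\alpha\beta = \pi_L$ on all of $\cA$.

In particular, $\|\beta(\xi\xi^*)\| \ge 1$ for each unit vector $\xi \in L$. Since $\|c_v(\xi\xi^*)\| = 1 - |\ip{\xi}{v}|^2$, the map $c_v$ can serve as $\beta$ only if $v \perp L$. This is (i).

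For (iii), represent $\cB$ faithfully and unitally on $G$, and let $\beta$ be a UCP extension of $j$. For $s \in \cS$, the Schwarz inequality for $\alpha$ and for $\beta$ gives
\[
 \pi_L(s^*s) = \alpha(j(s))^*\alpha(j(s)) \le \alpha\big(j(s)^*j(s)\big) \le \alpha\beta(s^*s) = \pi_L(s^*s).
\]
Equality holds throughout, so $\alpha|_\cB$ is a $*$-homomorphism.

\textbf{(i) $\Rightarrow$ (iv)}: Take a unit vector $v \in L$ and let $P = I - vv^*$. Then $s - PsP \in K(L)$ for $s \in \cS$, so $\|q_L(S)\| \le \|c_v(S)\|$ for every matrix $S$ over $\cS$. By (i), $q_L$ is not completely isometric on $\cS$.

\textbf{(iii) $\Rightarrow$ (iv)}: If (iv) fails, then $(\cA/K(L), q_L|_\cS)$ is a $C^*$-cover. With $\alpha$ as in (iii), the $*$-homomorphisms $\alpha q_L$ and $\pi_L$ agree on $\cS$, hence on $\cA$. This is impossible, as $\pi_L$ is nonzero on $K(L)$.
\end{proof}

It remains to produce blocks. In the next proof, case (1) rests on the observation that $c_v$ changes nothing modulo the compacts, which also underlies \cite[Lemma 2.8]{DP}. Case (4) is the classical argument for Rosenberg's theorem \cite{Ros53}. We write it out because it is the only place where separability is used.

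\begin{lemma}\label{lem:span}
Each of conditions (1), (2) and (3) of Theorem \ref{thm:main} implies that the blocks span $H$. So does (4), if $\cS$ or $H$ is separable.
\end{lemma}

\begin{proof}
In all four cases, no two orthogonal nonzero reducing subspaces carry equivalent representations of $\cA$. Under (1) or (3) this follows from minimality, since one of the two could be discarded. Under (2) or (4) it follows from Schur's lemma.

We claim that a nonzero projection $p \in \cA$ with $p\cA p = \bC p$ has rank one, and that its range lies in a block. Indeed, orthogonal unit vectors $\xi, \eta \in pH$ would satisfy $\ip{a\xi}{\xi} = \ip{a\eta}{\eta}$ and $\ip{a\xi}{\eta} = 0$ for all $a \in \cA$. Then $\ol{\cA\xi}$ and $\ol{\cA\eta}$ would be orthogonal and carry equivalent representations. So $p = \xi\xi^*$, and the identity $apb^* = (a\xi)(b\xi)^*$ shows that $\ol{\cA\xi}$ is a block.

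Let $J = \cA \cap K(H)$, and let $R$ be the closed span of $JH$, a reducing subspace. By the spectral theorem, $J$ is the closed span of its minimal projections, and the claim applies to each of them. It therefore suffices to prove that $R = H$.

\textbf{Case (1)}: The $*$-homomorphism $a \mapsto a|_R \oplus (a + K(H))$ is injective on $\cA$, because an element $a$ of its kernel lies in $J$ and so vanishes on $a^*H \subset R$. Hence
\[
 \|S\| = \max\big\{ \|S|_{R^n}\|,\ \|S + M_n(K(H))\| \big\} \quad\text{for } S \in M_n(\cS).
\]
Suppose $v \perp R$ is a unit vector, and let $P = I - vv^*$. Then $PsP$ agrees with $s$ both on $R$ and modulo $K(H)$, so the right side is at most $\|c_v(S)\|$. This contradicts (1).

In the remaining cases, $\id$ is a direct sum of irreducible representations. Let $\pi$ be one of them, acting on $L \subset H$. It is enough to show that $\pi(J) \ne \{0\}$, for then $L \subset R$ by irreducibility.

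\textbf{Case (2)}: This is part of the hypothesis.

\textbf{Case (3)}: By minimality, restriction to $L^\perp$ is not injective on $\cA$, so some nonzero $b \in \cA$ vanishes on $L^\perp$. Choose $a \in \cA$ with $\pi(a)$ nonzero and compact. Since $\cA bH$ is dense in $L$, there is $c \in \cA$ with $acb \ne 0$. Then $acb = \pi(a)\pi(cb) \oplus 0$ lies in $J$.

\textbf{Case (4)}: Let $\cI$ be the common kernel of the irreducible representations inequivalent to $\pi$. It vanishes on $L^\perp$, and it is nonzero because these representations do not completely norm $\cS$. Let $M \cong C_0(X)$ be a maximal abelian $C^*$-subalgebra of $\cI$. Each character $\chi \in X$ extends to a pure state of $\cA$, whose GNS representation is nonzero on $\cI$ and thus equivalent to $\pi$. So there is a unit vector $\xi_\chi \in L$ with $\ip{m\xi_\chi}{\xi_\chi} = \chi(m)$ for $m \in M$. As $\|m\xi_\chi\| = |\chi(m)|$, we get $m\xi_\chi = \chi(m)\xi_\chi$, and so the vectors $\xi_\chi$ are pairwise orthogonal.

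Now $L$ is separable, since it is cyclic and either $\cA$ or $H$ is separable. Thus $X$ is countable, and it has an isolated point by Baire's theorem. This gives a nonzero projection $p \in M$ with $pM = \bC p$. The algebra $p\cA p \subset \cI$ commutes with $M$, so it lies in $M$ by maximality and equals $\bC p$. By the claim, $p \in J$. Finally, $\pi(p) \neq 0$ because $p$ vanishes on $L^\perp$.
\end{proof}

The main theorem now follows by comparing its conditions with those of the proposition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:span}, it suffices to prove that (1)--(4) are equivalent when the blocks span $H$. By Lemma \ref{lem:block}(a), distinct blocks are orthogonal, and every irreducible reducing subspace is a block. So $\id = \bigoplus_L \pi_L$ is the only decomposition of $\id$ into irreducible representations. The summands are pairwise inequivalent by Lemma \ref{lem:block}(b), and $\pi_L(\cA \cap K(H)) = K(L)$. We check that each condition holds exactly when every block satisfies its counterpart in Proposition \ref{prop:local}.

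\textbf{(1) and (i)}: Every proper closed subspace is orthogonal to some unit vector, and no unit vector is orthogonal to all the blocks.

\textbf{(2) and (ii)}: This is immediate from the description of the summands.

\textbf{(3) and (iii)}: If $\cA = C^*_e(\cS)$, then composing $\cB \to \cA$ with $\pi_L$ gives (iii). Conversely, if every block satisfies (iii), then the direct sum of the maps $\alpha$ is a $*$-homomorphism $\cB \to \cA$ with $j(s) \mapsto s$, so $\cA = C^*_e(\cS)$. Every block then satisfies (i) as well, so $\cS$ is fully compressed and hence minimal. The rest of (3) is automatic.

\textbf{(4) and (iv)}: We need only see that an irreducible $\sigma$ inequivalent to every $\pi_L$ is not strongly peaking. This holds because $\|\sigma(S)\| \le \|S\| = \sup_L \|\pi_L(S)\|$ for all $S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness and Separability}\label{sec:unique}
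%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Uniqueness is deduced as in \cite{DP}. The argument uses only the implications from (1) to (3) and (4), so it now applies to all operator systems.

\begin{proof}[Proof of Corollary \ref{cor:unique}]
Let $\theta : \cS_1 \to \cS_2$ be a complete order isomorphism of fully compressed systems. By (3), both $\theta$ and $\theta^{-1}$ extend to $*$-homomorphisms, so $\theta$ extends to a $*$-isomorphism $\widetilde\theta : C^*(\cS_1) \to C^*(\cS_2)$. Composition with $\widetilde\theta$ matches the strongly peaking representations for $\cS_2$ with those for $\cS_1$. By (4) for $\cS_2$, the representation $\widetilde\theta$ is therefore the direct sum of the strongly peaking representations for $\cS_1$, one from each class. By (4) for $\cS_1$, it is unitarily equivalent to the identity representation.
\end{proof}

The one remaining use of separability cannot be avoided.

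\begin{example}
Let $\cA$ be a unital, simple, infinite-dimensional $C^*$-algebra whose irreducible representations are all unitarily equivalent. Such counterexamples to Naimark's problem were constructed by Akemann and Weaver \cite{AW04} under Jensen's diamond principle, and in ZFC in the recent preprints \cite{OAI, Tanaka}. Represent $\cA$ irreducibly on $H$ and take $\cS = \cA$. Then $\id$ is strongly peaking, because it has no competitors, so (4) holds. On the other hand, $\cA \cap K(H)$ is a proper ideal and hence zero. Thus (2) fails, and $\cS$ is not fully compressed.
\end{example}

\end{document}
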